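\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\ra}{\rightarrow}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Cliff}{\operatorname{Cliff}}
\newcommand{\Pic}{\operatorname{Pic}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[The BN-map for genus 6]{The exact BN-map for curves of genus 6 and Clifford index 2}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Semistable vector bundle, Brill-Noether theory, genus 6, del Pezzo surface, exceptional bundle}
\subjclass[2020]{Primary: 14H60}

\begin{abstract}
For every curve of genus 6 and Clifford index 2, and for every slope, we determine the largest number of independent sections per unit rank that a semistable bundle can have. This gives the optimal form of the bounds of Mercat and of Lange and Newstead. Unless the curve is bielliptic, the answer is a fractal function of the slope, governed by the exceptional bundles on a quintic del Pezzo surface.
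\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Let $C$ be a smooth complex projective curve of genus $6$. We write $B(n,d,k)$ and $\widetilde B(n,d,k)$ for the Brill-Noether loci of stable and semistable bundles of rank $n$ and degree $d$ with $h^0\ge k$. The (semistable) \emph{BN-map} of $C$ is the set of points $(\mu,\lambda)=(\frac dn,\frac kn)$ with $\widetilde B(n,d,k)\ne\emptyset$. By Serre duality it is determined by its part over $0\le\mu\le5$, and it is known for $\mu\le2$ \cite{bgn,m1,m2}.

Suppose that $\Cliff(C)=2$, as is the case for the general curve. Building on work of Mercat \cite{m3}, Lange and Newstead \cite{ln} proved that the points of the BN-map satisfy
\[
\begin{array}{llll}
\lambda\le1+\frac15(\mu-1)&(2<\mu\le\frac94),\quad&\lambda<\mu-1&(\frac94<\mu\le\frac73),\\[3pt]
\lambda\le1+\frac14(\mu-1)&(\frac73<\mu\le3),&\lambda\le\frac12\mu&(3<\mu\le5).
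\end{array}
\]
The last bound is sharp on bielliptic curves \cite{b}. On other curves, equality was known only for $\mu=\frac94,3,\frac{10}3,4,5$. More recently, wall-crossing has produced bounds for curves on K3 and del Pezzo surfaces \cite{fl,li,fklr}. In genus $6$, the K3 bound of \cite{fl} is $\lambda\le\frac76+\frac3{50}\mu^2$, which is weaker than those above. The upper boundary of the BN-map has also become relevant to stability conditions on coherent systems (see \cite{fno,vi}).

In this paper, we find this boundary exactly. Two pieces of notation are needed. First, put $\mu_0=0$ and $\mu_{j+1}=20/(10-\mu_j)$. The sequence $0,2,\frac52,\frac83,\dots$ increases to $5-\sqrt5$. Second, start with the numbers $0,4,5,6,10$, with \emph{weights} $\rho=1,5,4,5,1$. Between any two consecutive numbers $\alpha<\beta$, insert
\begin{equation}\label{eqrec}
\gamma=\frac{\rho_\alpha\alpha+\rho_\beta\beta}{\rho_\alpha+\rho_\beta},\qquad\text{with weight }\ \rho_\gamma=\frac{20}{(\gamma-\alpha)(\beta-\gamma)},
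\end{equation}
and repeat indefinitely. We call the resulting numbers \emph{exceptional slopes}. For each of them, put
\begin{gather*}
\lambda_\alpha=\frac12+\frac\alpha4+\frac{\alpha^2}{40}+\frac1{2\rho_\alpha},\qquad w_\alpha=5-\sqrt{25-20/\rho_\alpha},\\
f_\alpha(x)=\frac{\rho_\alpha\lambda_\alpha}{5\rho_\alpha+1}(5+x),\qquad g_\alpha(x)=\lambda_\alpha-\frac1{\rho_\alpha}+\frac{10+\alpha}{20}\,x,
\end{gather*}
and $\varphi_\alpha=\max\{f_\alpha,g_\alpha\}$. Every rational $\mu\in[0,10]$ satisfies $|\mu-\alpha|<w_\alpha$ for exactly one exceptional slope $\alpha$ (Lemma \ref{lpart}).\\

\noindent{\bf Theorem \ref{main}.} \emph{Let $C$ be a curve of genus $6$ with $\Cliff(C)=2$ and $\mu$ a rational number, $0\le\mu\le5$. The maximum of $h^0(E)/\operatorname{rk}E$ over all semistable bundles $E$ of slope $\mu$ exists, is attained by a stable bundle, and has the following value $\Phi(\mu)$.
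\begin{enumerate}
\item[(i)] If $\mu=\mu_j$, then $\Phi(\mu)=1+\frac1{20}\mu^2$.
\item[(ii)] If $\mu_j<\mu<\mu_{j+1}$, then $\Phi(\mu)=\dfrac{20(5+\mu-\mu_j)}{20+(10-\mu_j)^2}$.
\item[(iii)] If $\mu>5-\sqrt5$ and $C$ is bielliptic, then $\Phi(\mu)=\frac12\mu$.
\item[(iv)] If $\mu>5-\sqrt5$, $C$ is not bielliptic and $\alpha$ is the exceptional slope with $|\mu-\alpha|<w_\alpha$, then
\[
\Phi(\mu)=\begin{cases}\varphi_\alpha(\mu-\alpha)&\text{if }\mu>\alpha,\\ \lambda_\alpha&\text{if }\mu=\alpha,\\ \varphi_{10-\alpha}(\alpha-\mu)+\mu-5&\text{if }\mu<\alpha.\end{cases}
\]
\end{enumerate}
}

The main case is (iv), where no generality assumption is made on $C$. It follows that, on a non-bielliptic curve, the bounds of \cite{ln} are attained at the five slopes listed above and at no others.

The theorem decides which ratios $(\frac dn,\frac kn)$ occur. It does not decide non-emptiness in each fixed rank, and that problem remains open. The obvious guess, that $k\le n\Phi(\frac dn)$ is always sufficient, is false (Corollary \ref{cfixed}).

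Section \ref{back} fixes notation and recalls the known bounds. Section \ref{secdp} deals with sheaves on the del Pezzo surface containing $C$. We prove the upper bounds in Section \ref{secup} and construct bundles attaining them in Section \ref{secexist}. Section \ref{secext} contains consequences for extremal bundles, and Section \ref{secBN} describes the resulting map.

The constructions on $C$ adapt the extensions of \cite{bgn} and the dual spans of \cite{bu,m1}. On the surface, we use the inequalities of Dr\'ezet and Le Potier \cite{dlp} and the three-block collections of Karpov and Nogin \cite{kn}; for the analogue of \eqref{eqrec} on $\mathbb P^2$, see \cite{ve}. Lemma \ref{lres} and Proposition \ref{pkey} are sheaf-theoretic versions of the first-wall estimates of Feyzbakhsh and Li \cite{fe,fl,li}.

\section{Background and some known results}\label{back}

From now on, $C$ has genus $6$ and Clifford index $2$. For a sheaf $E$ on $C$, the rank, degree and slope are denoted by $n_E$, $d_E$ and $\mu(E)$. For a bundle $E$, put $\lambda(E)=h^0(E)/n_E$. Then
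\begin{equation}\label{eqserre}
\lambda(K_C\otimes E^*)=h^1(E)/n_E=\lambda(E)-\mu(E)+5.
\end{equation}
We abbreviate Harder-Narasimhan to HN. Torsion sheaves are given slope $+\infty$. The \emph{part of slope $>a$} of a sheaf is the corresponding term of its HN filtration, and $\mu_{\max}$, $\mu_{\min}$ are the extreme HN slopes.

\begin{prop}\label{pknown}
Let $E$ be a semistable bundle of slope $\mu$ on $C$.
\begin{enumerate}
\item[(i)] If $0<\mu<2$, then $\lambda(E)\le1+\frac16(\mu-1)$.
\item[(ii)] If $1\le\mu\le3$, then $\lambda(E)\le1+\frac14(\mu-1)$.
\item[(iii)] If $3\le\mu\le7$, then $\lambda(E)\le\frac12\mu$.
\end{enumerate}
Moreover, if $C$ is bielliptic, then $\widetilde B(n,d,k)\neq\emptyset$ whenever $0<k\le\frac d2$.
\end{prop}

For (i), see \cite{bgn,m1}. Parts (ii) and (iii) are \cite[Theorem 2.1]{m3}. For the last statement, see \cite{b} and \cite[Theorem 3.1]{m3}.

If $C$ is not bielliptic, there is an embedding $\iota:C\ra S$ in a weak del Pezzo surface of degree $5$ such that $C\in|2H|$, where $H=-K_S$ \cite[Section 1]{ak}. Thus $H$ is nef, $H^2=5$ and $H|_C=K_C$. For general $C$, the divisor $H$ is ample. In that case $S$ is the blow-up of $\mathbb P^2$ in four general points, $\operatorname{Aut}S$ is the symmetric group on five letters, and the invariant part of $\Pic S$ is $\mathbb ZH$.

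\section{Sheaves on the quintic del Pezzo surface}\label{secdp}

\subsection{Numerical invariants}
For a sheaf $U$ on $S$, let $n_U$ be its rank and put
\[
d_U=c_1(U)\cdot C,\qquad\mu(U)=d_U/n_U,\qquad v(U)=(n_U,d_U,\chi(U)).
\]
A \emph{(semi)stable} sheaf on $S$ is a torsion-free sheaf which is (semi)stable for this slope. HN filtrations exist even when $H$ is only nef (see \cite{gkp}). For a sheaf $E$ on $C$, we have $v(\iota_*E)=(0,20n_E,d_E-5n_E)$.

If $n_U>0$, the \emph{point} of $U$ is $p(U)=(\mu(U),\chi(U)/n_U)$. We identify a point $(\mu,\lambda)$ with the vector $(1,\mu,\lambda)$. Twisting by $-H$ and by $-C$ acts on points by
\[
T(\mu,\lambda)=(\mu-10,\lambda-\tfrac12\mu),\qquad T^2(\mu,\lambda)=(\mu-20,\lambda-\mu+5).
\]
Call $U$ \emph{balanced} if $c_1(U)$ is a multiple of $H$. If either $U$ or $U'$ is balanced, Riemann-Roch gives $\chi(U,U')=\langle v(U),v(U')\rangle$, where
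\[
\langle(n,d,\chi),(n',d',\chi')\rangle=n\chi'+n'\chi-nn'-\tfrac12n'd-\tfrac1{20}dd'.
\]
Put $P(\mu)=\frac12+\frac14\mu+\frac1{40}\mu^2$. For $p=(\mu,P(\mu)+\epsilon)$ and $p'=(\mu',P(\mu')+\epsilon')$, this becomes
\begin{equation}\label{eqeuler}
\langle p,p'\rangle=\epsilon+\epsilon'-\tfrac1{40}u(10-u),\qquad u=\mu-\mu'.
\end{equation}

We identify the line $\lambda=\tau\mu+\sigma$ of \emph{gradient} $\tau$ with the linear form $\ell(n,d,\chi)=\chi-\tau d-\sigma n$, and write $\ell(U)$ for $\ell(v(U))$. So $\ell(p)\le0$ means that $p$ lies on or below the line. If $L$ has gradient $\frac{\mu-5}{20}$, then
\begin{equation}\label{eqL}
L(\iota_*E)=d_E-\mu n_E.
\end{equation}
We say that $\ell$ \emph{dominates} an interval $J$ if $\ell(U)\le0$ for every semistable $U$ with $\mu(U)\in J$. The same inequality then holds for all torsion-free sheaves with HN slopes in $J$. Moreover, the line $T\ell$, whose gradient is $\tau-\frac12$, dominates $J-10$.

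\subsection{Exceptional slopes}
Put $p_\alpha=(\alpha,\lambda_\alpha)$, so that $\langle p_\alpha,p_\alpha\rangle=1/\rho_\alpha$. The exceptional slopes and their weights are symmetric under $\alpha\mapsto10-\alpha$. Call $\alpha<\beta$ \emph{neighbours} if they are consecutive at some stage of the construction. We then have, with $u=\beta-\alpha$,
\begin{equation}\label{eqnb}
u(10-u)=\frac{20}{\rho_\alpha}+\frac{20}{\rho_\beta},\qquad\text{that is,}\quad\langle p_\beta,p_\alpha\rangle=0.
\end{equation}
Indeed, this holds at the first stage. Suppose it holds for $\alpha,\beta$, and put $u_1=\gamma-\alpha$, $u_2=\beta-\gamma$. Then \eqref{eqrec} gives $u_1(10-u)=20/\rho_\alpha$ and $u_1u_2=20/\rho_\gamma$. Adding these gives \eqref{eqnb} for $\alpha,\gamma$, and the pair $\gamma,\beta$ is symmetric.

\begin{prop}\label{pblock}
For every exceptional slope $\alpha$, there is a balanced semistable sheaf $F_\alpha$ on $S$ with point $p_\alpha$. If $H$ is ample, we can take $F_\alpha$ to be a direct sum of $m\in\{1,5\}$ stable exceptional bundles, with no $\Ext$ groups between distinct summands. All summands have point $p_\alpha$ and the same rank $r$, and $\rho_\alpha=mr^2$.
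\end{prop}

\begin{proof}
Suppose first that $H$ is ample. Exceptional sheaves of positive rank on $S$ are locally free and stable \cite[1.3]{kn}. A \emph{block} is a set of exceptional sheaves with no $\Ext$ groups between distinct members; we identify it with the direct sum of its members. Call it \emph{good} if it is balanced and its members have the same vector $v$, of positive rank. The point $p$ of a good block with $m$ members of rank $r$ satisfies $\langle p,p\rangle=m/(mr)^2$. So $p=p_\alpha$ implies $\rho_\alpha=mr^2$.

We show by induction that any neighbours $\alpha<\beta$ occur in an exceptional collection $(F_\alpha,F_\beta,F')$ of three good blocks, of sizes $1,1,5$ in some order.

By \cite[Section 4]{kn}, there is a three-block collection $(F_0,F_5,F_6)$. Here $F_0=\cO_S$, the bundle $F_5$ has rank $2$ and determinant $H$, and $F_6$ consists of the pull-backs of $\cO(1)$ under the five contractions $S\ra\mathbb P^2$. These blocks are good, with points $p_0,p_5,p_6$. One may always move the first block to the end after twisting it by $H$, or apply $U\mapsto U^*(H)$ and reverse the order. This deals with the four initial pairs.

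Given $(F_\alpha,F_\beta,F')$, mutation produces a three-block collection $(F_\alpha,F'',F_\beta)$. The members of $F''$ have classes $\pm(h[F_\beta]-[F'_i])$, where $h$ and the sign do not depend on $i$ \cite[1.6 and 2.2]{kn}. So $F''$ is balanced. Its rank is not zero, since otherwise $0<\chi(F'',F'')=-c_1(F'')^2\le0$. Hence it is good. Its point lies on the lines $\langle\cdot,p_\alpha\rangle=0$ and $\langle p_\beta,\cdot\rangle=0$, whose gradients $\frac{10+\alpha}{20}$ and $\frac\beta{20}$ are different. By \eqref{eqnb}, these lines meet in $p_\gamma$. We put $F_\gamma=F''$ and continue with $(F_\alpha,F_\gamma,F_\beta)$ and $(F_\gamma,F_\beta,F_\alpha(H))$.

In general, $S$ is obtained from $\mathbb P^2$ by four successive blow-ups. By moving the centres, we make it the special fibre of a smooth projective family over a discrete valuation ring, whose generic fibre is the blow-up of four rational points in general position. Let $D$ be relatively ample and $H_\epsilon=H+\epsilon D$. Each summand of $F_\alpha$ on the generic fibre is $H_\epsilon$-stable for small rational $\epsilon>0$. By Langton's theorem \cite{la}, it has a torsion-free $H_\epsilon$-semistable flat limit on $S$.

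For sheaves with these Chern classes, $H_\epsilon$-semistability can change only when $H_\epsilon$ crosses a hyperplane $\xi^\perp$, where $\xi\in\Pic S$ and $\xi^2$ is negative and bounded below in terms of the Chern classes \cite[Section 4.C]{hl}. Since $H_\epsilon^2>0$ on the closed interval $0\le\epsilon\le1$, the Hodge index theorem allows only finitely many crossings. So, for $\epsilon$ small enough, the limit is $H_\eta$-semistable for all $0<\eta\le\epsilon$, and therefore $H$-semistable. The direct sum of these limits is the required sheaf.
\end{proof}

\begin{lem}\label{lpart}
The intervals $(\alpha-w_\alpha,\alpha+w_\alpha)$ are pairwise disjoint and contain all rational numbers in $[0,10]$.
\end{lem}

\begin{proof}
The function $h(u)=u(10-u)$ is increasing on $[0,5]$, and $h(w_\alpha)=20/\rho_\alpha$. We have $w_0=w_{10}=5-\sqrt5$. All other weights are at least $4$, so the other $w_\alpha$ are less than $1$. For neighbours, \eqref{eqnb} gives
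\[
h(w_\alpha+w_\beta)<h(w_\alpha)+h(w_\beta)=h(\beta-\alpha).
\]
This proves disjointness. In particular, only finitely many exceptional slopes have weight below any given bound.

Suppose that $\mu$ has denominator $b$ and lies in none of the intervals. At each stage it lies between two neighbours $\alpha_j<\beta_j$, one of which is replaced at the next stage. If $\alpha_j=\alpha$ for all large $j$, then $\beta_j\ra\alpha+w_\alpha$ by \eqref{eqnb}, so $\mu=\alpha+w_\alpha$. But this number is irrational, because $25\rho_\alpha^2-20\rho_\alpha=(5\rho_\alpha-2)^2-4$ is not a square. In the same way, $\beta_j$ is not eventually constant.

So the smaller weight $\rho$ of $\alpha_j,\beta_j$ tends to infinity. The corresponding slope has denominator at most $\sqrt\rho$ by Proposition \ref{pblock}. Using \eqref{eqnb}, we get $\frac1{b\sqrt\rho}\le\beta_j-\alpha_j\le\frac{40}{6\rho}$, which is false for large $\rho$.
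\end{proof}

Let $\ell_\alpha$ be the line through $Tp_\alpha$ and $p_\alpha$. It has gradient $\frac\alpha{20}$ and equation $\langle p_\alpha,p\rangle=1/\rho_\alpha$.

\begin{lem}\label{ldlp}
Let $\alpha$ be an exceptional slope.
\begin{enumerate}
\item[(i)] The line $\langle\cdot,p_\alpha\rangle=0$ dominates $(\alpha,\alpha+10)$, and the line $\langle p_\alpha,\cdot\rangle=0$ dominates $(\alpha-10,\alpha)$.
\item[(ii)] If $0<\alpha<10$, then $\ell_\alpha$ dominates $[\alpha-10,\alpha]$ and $\lambda_\alpha\le\frac12\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
(i): In these ranges, $\Hom$ and $\Ext^2$ vanish for the pair $(U,F_\alpha)$, respectively $(F_\alpha,U)$, by semistability and Serre duality.

(ii): The interior of the interval is covered by (i). Choose a neighbour $\beta>\alpha$. By (i) for $\beta$ and \eqref{eqnb}, no semistable sheaf of slope $\alpha$ has its point above $p_\alpha$. Twisting gives the statement at $\alpha-10$. Finally, $\lambda_\alpha-\frac12\alpha=\langle p_\alpha,p_0\rangle\le0$ by (i).
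\end{proof}

\subsection{Restriction to $C$}

\begin{lem}\label{lres}
Let $U$ be a semistable sheaf of slope $\mu\in(0,10)$, and let $L$ be the line through $p(U)$ of gradient $\frac{\mu-5}{20}$. If $L$ dominates $[\mu-20,\mu]$, then $U$ is locally free, $U|_C$ is semistable and $h^0(U|_C)\ge\chi(U)$.
\end{lem}

\begin{proof}
From $L(U^{**})\le0=L(U)$ we get $U=U^{**}$. Let $Q$ be a quotient bundle of $U|_C$ and $G=\ker(U\ra\iota_*Q)$. Since $U(-C)\subset G\subset U$, the HN slopes of $G$ lie in $[\mu-20,\mu]$. By \eqref{eqL},
\[
d_Q-\mu n_Q=-L(G)\ge0.
\]
The last statement follows from $H^0(U(-C))=H^2(U)=0$.
\end{proof}

\begin{prop}\label{pres}
Let $0<\alpha<10$ be an exceptional slope. Then $F_\alpha$ is locally free, $F_\alpha|_C$ is semistable and $\lambda(F_\alpha|_C)\ge\lambda_\alpha$. If $H$ is ample, the summands of $F_\alpha$ restrict to pairwise non-isomorphic stable bundles.
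\end{prop}

\begin{proof}
Let $L$ be the line through $T^2p_\alpha$ and $p_\alpha$. The lines $T\ell_\alpha$ and $\ell_\alpha$ dominate the two halves of $[\alpha-20,\alpha]$. They form a broken line which lies strictly below $L$ except at its ends. So Lemma \ref{lres} applies.

Suppose that $H$ is ample and that $Q$ is a quotient bundle of $F_\alpha|_C$ of slope $\alpha$. With $G$ as above, $L(G)=0$, so the only possible HN slopes of $G$ are $\alpha$ and $\alpha-20$. Comparing degrees, we see that the part of slope $\alpha$ has rank $n_{F_\alpha}-n_Q$. Since $F_\alpha$ is polystable, this part has finite colength in a partial sum $F'$ of the summands. The map $F'\ra\iota_*Q$ has image of finite length, so it is zero, and $Q=(F_\alpha/F')|_C$. Thus the partial sums are the only subbundles of $F_\alpha|_C$ of slope $\alpha$, which proves the assertion.
\end{proof}

\section{Upper bounds}\label{secup}

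\subsection{General results}
Here $C$ may be bielliptic. For $0\le\mu\le10$, put
\[
\Psi(\mu)=\max\{\tfrac12\mu,\ 1+\tfrac1{20}\mu^2\}.
\]
This function is strictly increasing, equals $\frac12\mu$ precisely when $|\mu-5|\le\sqrt5$, and satisfies $\Psi(10-\mu)=\Psi(\mu)-\mu+5$.

\begin{lem}\label{lspan}
Let $E$ be a bundle of rank $n$ and degree $d$ with $h^0(E)=k>n$. Suppose that $\lambda(E')<\lambda(E)$ for all non-zero subsheaves $E'$ of rank $<n$. Let $M$ be the kernel of $H^0(E)\otimes\cO_C\ra E$. Then $M^*$ has rank $k-n$ and degree $\le d$. Every non-zero quotient bundle $N$ of $M^*$ satisfies $\lambda(N)\ge\frac k{k-n}$, with strict inequality if $N\ne M^*$.
\end{lem}

\begin{proof}
By hypothesis, the image of the evaluation map has rank $n$. This gives the first statement. Let $V\subset H^0(E)$ be the smallest subspace with $N^*\subset V\otimes\cO_C$, and put $k'=\dim V$. Then $k'\le h^0(N)$. The subsheaf $E'$ generated by $V$ has rank at most $k'-n_N$, so
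\[
k'\le\tfrac kn\,n_{E'}\le\tfrac kn(k'-n_N).
\]
Hence $k'/n_N\ge\frac k{k-n}$. Equality forces $n_{E'}=n$, $k'=k$ and $n_N=k-n$.
\end{proof}

\begin{prop}\label{ppsi}
If $E$ is semistable of slope $\mu\in[0,10]$, then $\lambda(E)\le\Psi(\mu)$.
\end{prop}

\begin{proof}
Let $E$ be a counterexample of least rank, with invariants $n,d,k$. By \eqref{eqserre}, we can assume that $\mu\le5$. Clearly $\mu\ne0$, so Proposition \ref{pknown} gives $2\le\mu<3$ and $k\le\frac32n$. Applying the minimality of $n$ to HN factors, we see that subsheaves of smaller rank have $\lambda\le\Psi(\mu)$. So Lemma \ref{lspan} applies.

The inequalities $2k>d$ and $20n(k-n)>d^2$ hold by assumption and are unchanged when $n$ is replaced by $k-n$. Hence $\frac d{k-n}<\frac{20}\mu\le10$ and $\frac k{k-n}>\Psi(\frac d{k-n})$. The last HN factor $N$ of $M^*$ has $0\le\mu(N)\le\frac d{k-n}$. It is therefore a counterexample of rank at most $k-n<n$, a contradiction.
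\end{proof}

The following iterated kernel bundles occur in the study of the canonical ring \cite{pp}.

\begin{prop}\label{pD}
There are stable bundles $D_j$ of slope $\mu_j$, with $D_0=\cO_C$, and exact sequences
\begin{equation}\label{eqD}
0\ra D_{j+1}^*\ra H^0(K_C\otimes D_j^*)\otimes\cO_C\ra K_C\otimes D_j^*\ra0.
\end{equation}
They satisfy $\lambda(D_j)=1+\frac1{20}\mu_j^2$ and $h^0(D_j)h^1(D_j)=5n_{D_j}^2+1$.
\end{prop}

\begin{proof}
Suppose that $D_j$ has been constructed. Let $E=K_C\otimes D_j^*$ have invariants $n,d,k$ and slope $c=10-\mu_j$. Then $\lambda(E)=\Psi(c)=1+\frac1{20}c^2$. By stability and Proposition \ref{ppsi}, every proper non-zero subsheaf has smaller $\lambda$. So $E$ is generated and Lemma \ref{lspan} applies.

The bundle $D_{j+1}=M^*$ has slope $20/c=\mu_{j+1}$, and $\frac k{k-n}=\Psi(\mu_{j+1})$. A proper stable quotient of slope $\le\mu_{j+1}$ would contradict Proposition \ref{ppsi}. So $D_{j+1}$ is stable, and the same proposition gives $h^0(D_{j+1})=k$. Finally, $h^0h^1-5n^2=k(k-d)+5n(k-n)$ takes the same value for $D_j$, $E$ and $D_{j+1}$.
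\end{proof}

\begin{cor}\label{csmall}
If $E$ is semistable of slope $\mu$ and $\mu_j<\mu<\mu_{j+1}$, then
\[
\lambda(E)\le\frac{20(5+\mu-\mu_j)}{20+(10-\mu_j)^2}.
\]
\end{cor}

\begin{proof}
Tensor \eqref{eqD} by $E$. Since $\Hom(D_{j+1},E)=\Hom(E,D_j)=0$, we obtain $h^1(D_j)h^0(E)\le\chi(K_C\otimes D_j^*\otimes E)$.
\end{proof}

\subsection{Non-bielliptic curves}\label{subnb}
Fix an exceptional slope $\alpha\in(0,10)$ and a number $x$ with $0\le x<w_\alpha$. Write
\[
F=F_\alpha,\qquad\rho=\rho_\alpha,\qquad\mu=\alpha+x,\qquad q=(\mu,g_\alpha(x)).
\]
The point $q$ lies on the line $\langle\cdot,p_\alpha\rangle=0$. It lies strictly below $\ell_\alpha$ if and only if $x<2/\rho$. Note that $2/\rho<w_\alpha$, and that $w_\alpha<\alpha$ and $\mu<10$ by Lemma \ref{lpart}.

Call a line $\ell$ \emph{admissible} if its gradient lies in $[\frac{\mu-5}{20},\frac\alpha{20}]$ and $\ell(p_\alpha)\le0$, $\ell(q)\le0$.

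\begin{lem}\label{ldom}
Let $\ell$ be admissible, and let $L$ be the line of gradient $\frac{\mu-5}{20}$ which meets $\ell$ at abscissa $\mu$. Then $\ell$ dominates $[\alpha-10,\mu]$ and $L$ dominates $[\mu-20,\mu]$.
\end{lem}

\begin{proof}
Over $[\alpha-10,\alpha]$, the line $\ell$ lies on or above $\ell_\alpha$. Over $(\alpha,\mu]$, it lies on or above the steeper line $\langle\cdot,p_\alpha\rangle=0$. So the first statement follows from Lemma \ref{ldlp}.

To the left of $\mu$, the line $L$ lies on or above $\ell$. It remains to consider $[\mu-20,\alpha-10)$. Put $z=q$ if $x>0$ and $z=p_\alpha$ if $x=0$. By Lemma \ref{ldlp} and twisting, this interval is dominated by the line through $T^2z$ of gradient $\frac{\alpha-10}{20}$. Now $L$ has larger gradient, and $L(T^2z)=L(z)=\ell(z)\le0$.
\end{proof}

The next proposition is where the semistability of a bundle on $C$ is brought to bear on sheaves on $S$.

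\begin{prop}\label{pkey}
Let $E$ be a semistable bundle of slope $\mu$ on $C$, and let $U\ra\iota_*E$ be a homomorphism with torsion-free kernel $G$. Suppose that $\mu_{\min}(U)\ge\alpha-10$ and that all HN slopes of $G$ are $\le\mu$. Then $\ell(U)\le0$ for every admissible line $\ell$.
\end{prop}

\begin{proof}
Let $U_1$ be the part of $U$ of slope $>\mu$, which includes the torsion. By Lemma \ref{ldom}, $\ell(U/U_1)\le0$.

Put $G_1=G\cap U_1$. Multiplication by the equation of $C$ gives a map $U_1(-C)\ra G_1$ which is generically an isomorphism. So the HN slopes of $G_1$ lie in $[\mu-20,\mu]$, and $L(G_1)\le0$ by Lemma \ref{ldom}. Since $U_1/G_1$ is a subsheaf of $\iota_*E$, \eqref{eqL} gives $L(U_1/G_1)\le0$. If $\tau$ is the gradient of $\ell$, we conclude that
\[
\ell(U_1)=L(U_1)-\left(\tau-\tfrac{\mu-5}{20}\right)(d_{U_1}-\mu n_{U_1})\le0.\qedhere
\]
\end{proof}

Define linear forms on vectors $v=(n,d,\chi)$ by
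\[
\Lambda(v)=\langle Tp_\alpha,v\rangle,\qquad\Lambda_0(v)=\Lambda(v)-n/\rho.
\]
Both correspond to lines of gradient $\frac{\alpha-10}{20}$, the second being $T\ell_\alpha$. Direct calculation gives
\begin{equation}\label{eqLam}
\Lambda(p_\alpha)=5+1/\rho,\qquad\Lambda(q)=5+x,\qquad\Lambda_0(p_\alpha)=5.
\end{equation}

\begin{lem}\label{lline}
\begin{enumerate}
\item[(i)] Let $c=\varphi_\alpha(x)/(5+x)$. Then $0<c<1$ and the line $\ell=(\chi-c\Lambda)/(1-c)$ is admissible. If $g_\alpha(x)\ge f_\alpha(x)$, it passes through $q$. Otherwise $x<2/\rho$.
\item[(ii)] Let $x=0$ and $c=\lambda_\alpha/5$. Then $0<c<1$ and the line $\ell=(\chi-c\Lambda_0)/(1-c)$ is admissible.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\lambda_\alpha\le\frac12\alpha$ and $x(10-\alpha)\le w_\alpha(10-w_\alpha)=20/\rho$. It follows that $\lambda_\alpha$, $f_\alpha(x)$ and $g_\alpha(x)$ are all at most $\frac\alpha{10}(5+x)$. So $0<c\le\frac\alpha{10}$ in both cases. By \eqref{eqeuler}, we also have
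\[
c(5+x)\ge g_\alpha(x)\ge P(\mu)-\tfrac12=P(10-\mu)-\tfrac12+\mu-5\ge\mu-5.
\]
These two bounds on $c$ say exactly that the gradient $\frac{c(10-\alpha)}{20(1-c)}$ of $\ell$ lies in $[\frac{\mu-5}{20},\frac\alpha{20}]$.

In case (ii), $\ell$ passes through $p_\alpha$, and $q$ lies vertically below $p_\alpha$. In case (i), \eqref{eqLam} shows that $\ell(p_\alpha)$ and $\ell(q)$ are positive multiples of $f_\alpha(x)-\varphi_\alpha(x)$ and $g_\alpha(x)-\varphi_\alpha(x)$. So $\ell$ is admissible in both cases. If $f_\alpha(x)>g_\alpha(x)$, the line in (i) passes through $p_\alpha$ and strictly above $q$. Then $q$ lies strictly below $\ell_\alpha$, so $x<2/\rho$.
\end{proof}

\begin{prop}\label{pupper}
Let $E$ be a semistable bundle of slope $\alpha+x$ on $C$.
\begin{enumerate}
\item[(i)] If $\Hom(E,F|_C)=0$, in particular if $x>0$, then $\lambda(E)\le\varphi_\alpha(x)$.
\item[(ii)] If $x=0$, then $\lambda(E)\le\lambda_\alpha$.
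\end{enumerate}
\end{prop}

\begin{proof}
Let $M$ be the kernel of $H^0(E)\otimes\cO_S\ra\iota_*E$, and let $M_1$ be its part of slope $>-10$. Then $H^0(M_1)=0$ and $H^2(M_1)^*=\Hom(M_1,\cO_S(-H))=0$. Hence the sheaf $U=(H^0(E)\otimes\cO_S)/M_1$ satisfies
\[
h^0(E)\le\chi(U).
\]
It is generated, so $\mu_{\min}(U)\ge0$. The kernel $G=M/M_1$ of $U\ra\iota_*E$ is torsion-free, with HN slopes $\le-10$. So Proposition \ref{pkey} applies to $U$.

(i): By comparison of slopes, $\Hom(F(-H),G)=0$ and
\[
\Ext^2(F(-H),U)^*=\Hom(U,F(-2H))=0.
\]
Therefore
\begin{equation}\label{eqhom}
\begin{split}
n_F\Lambda(U)=\chi(F(-H),U)&\le\dim\Hom(F(-H),U)\\
&\le h^0(K_C\otimes F^*|_C\otimes E)=n_Fn_E(5+x),
\end{split}
\end{equation}
where the last equality uses $\Hom(E,F|_C)=0$. By Proposition \ref{pkey} and Lemma \ref{lline}(i), $\chi(U)\le c\Lambda(U)\le n_E\varphi_\alpha(x)$.

(ii): By Proposition \ref{pkey} and Lemma \ref{lline}(ii), it is enough to show that $\Lambda_0(U)\le5n_E$. Let $G'$ be the part of $G$ of slope $\ge\alpha-20$ and $U'=U/G'$. Since $T\ell_\alpha$ dominates $[\alpha-20,\alpha-10]$, we have $\Lambda_0(G')\le0$. The line $L$ through $T^2p_\alpha$ and $p_\alpha$ is admissible, so $L(U')\le0$. Moreover, $U'$ is an extension of a subsheaf of $\iota_*E$ by $G/G'$, whose HN slopes are $<\alpha-20$. Hence
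\[
\Lambda_0(U')=L(U')+\tfrac14\bigl(d_{U'}-(\alpha-20)n_{U'}\bigr)\le\tfrac14\cdot20n_E.\qedhere
\]
\end{proof}

For the constructions, we need an analogue of Proposition \ref{pknown}(i) with $F|_C$ in place of $\cO_C$.

\begin{prop}\label{ptwist}
Suppose that $H$ is ample and $0<x<2/\rho$. Let $r$ be the rank of the summands of $F$. Then every semistable bundle $Q$ of slope $\alpha+x$ on $C$ satisfies
\[
(5+1/\rho)\,r\dim\Hom(F|_C,Q)\le(5+x)n_Q.
\]
\end{prop}

\begin{proof}
Let $F^1,\dots,F^m$ be the summands of $F$ and $A=\bigoplus_i\Hom(F^i,\iota_*Q)\otimes F^i$. Let $G$ be the kernel of $A\ra\iota_*Q$, and $G_1$ its part of slope $\ge\alpha-10$.

Since $q$ lies strictly below $\ell_\alpha$, there is an admissible line $\ell$ through $p_\alpha$ of gradient $<\frac\alpha{20}$. Proposition \ref{pkey} gives $\ell(A/G_1)\le0$, so $\ell(G_1)\ge0$. But $\ell$ lies strictly above $\ell_\alpha$ over $[\alpha-10,\alpha)$. So $G_1$ has no HN slope other than $\alpha$, and it has finite colength in a direct summand $\bigoplus_iW_i\otimes F^i$ of $A$. This summand maps to zero in $\iota_*Q$, so all $W_i$ are zero and $G_1=0$.

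Thus $\Hom(F(-H),G)=0$. As in \eqref{eqhom}, we get $\Lambda(A)\le(5+x)n_Q$. By \eqref{eqLam}, this is the assertion.
\end{proof}

\section{Existence results}\label{secexist}

We use two constructions. The first fills in line segments.

\begin{lem}\label{lfill}
Let $\cC$ be a class of semistable bundles on $C$, or of semistable sheaves on $S$ with $H$ ample, in which $\chi$ is determined by rank and degree. Let $\mu$ be rational, and suppose that $\cC$ has members of slope $>\mu$ and of slope $<\mu$. Suppose further that, for all $U_1,U_2\in\cC$ with $\mu(U_1)>\mu>\mu(U_2)$, there is a non-split extension
\[
0\ra U_2'\ra G\ra U_1\ra0
\]
in which $U_2'\in\cC$ has the rank and degree of $U_2$, and all HN factors of $G$ belong to $\cC$. Then $\cC$ has a member of slope $\mu$.
\end{lem}

\begin{proof}
The HN slopes of such a sheaf $G$ lie in $[\mu(U_2),\mu(U_1)]$. We claim that one of them lies in the interior. If not, the first HN factor $G_1$ has the same rank and degree as $U_1$, and hence the same $\chi$. The map $G_1\ra U_1$ is injective, since a non-zero kernel would have slope $\le\mu(U_2)$, while the image has slope $\le\mu(U_1)$. So it is an isomorphism and the extension splits, a contradiction.

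For suitable $n$, there are finite lists of members of $\cC$ with total rank $n$ and total degree $\mu n$. Choose one for which $\sum d_i^2/n_i$ is least. If no member had slope $\mu$, the list would contain $U_1,U_2$ as above. Replacing them by the HN factors of $G$ would decrease the sum, by strict convexity.
\end{proof}

The second construction produces bundles whose slope is slightly larger than that of a given bundle.

\begin{prop}\label{puniv}
Let $F=F^1\oplus\dots\oplus F^m$, where the $F^i$ are pairwise non-isomorphic stable bundles on $C$ of rank $r$ and slope $\alpha\le10$. Put $\rho=mr^2$ and $\kappa=5+1/\rho$. Let $x$ be rational with $0<x<2/\rho$, and suppose that
\begin{equation}\label{eqstar}
\kappa\,r\dim\Hom(F,Q)\le(5+\mu(Q)-\alpha)n_Q
\end{equation}
for all semistable $Q$ with $\alpha<\mu(Q)\le\alpha+x$. Then there is a semistable bundle $E$ of slope $\alpha+x$ with
\[
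\lambda(E)\ge\lambda(F)(5+x)/\kappa.
\]
If $m=1$, the hypothesis \eqref{eqstar} holds for all sufficiently small $x$.
\end{prop}

\begin{proof}
Write $\delta(G)=d_G-\alpha n_G$ and $\theta=\frac1\kappa(1-\frac1{\rho x})$. Then $\theta<\frac1{10}$. We construct $E$ from a semistable sheaf $N$ with $n_N=-\theta\delta(N)$ and a bundle $A=\bigoplus_iW_i\otimes F^i$.

\emph{Case 1: $\theta\le0$.} Take any such $N$, with $N=\CC_p$ if $\theta=0$. Put $W_i=\Ext^1(N,F^i)^*$, and let
\[
0\ra A\ra E\ra N\ra0
\]
be the universal extension.

\emph{Case 2: $\theta>0$.} Here $\mu(N)=\alpha-1/\theta<\alpha-10$, so $H^0(N)=0$ and $\Ext^1(N,F)=0$. We can choose $N$ to embed in a direct sum of copies of $F$. Indeed, for a general effective divisor $D$ of degree $10$, we have $\Hom(F,F\otimes K_C(-D))=0$. Any subsheaf $N_0\subset F(-D)^{\oplus b}$ then has $\Ext^1(N_0,F)=0$, so its embedding in $F^{\oplus b}$ extends to its small deformations. Choose $N_0$ of the required slope and let $N$ be a semistable deformation. With $W_i=\Hom(N,F^i)^*$, the canonical map $N\ra A$ is now injective, and we define $E$ by
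\[
0\ra N\ra A\ra E\ra0.
\]

In both cases, $\Hom(E,F)=0$ and $h^0(E)\ge h^0(A)=\lambda(F)n_A$. Moreover $\delta(E)>0$ and $n_A-n_E=\theta\delta(E)$. Computing $\dim W_i$ by Riemann-Roch gives
\begin{equation}\label{eqA}
\kappa n_A=5n_E+\delta(E).
\end{equation}
It follows that $\delta(E)=xn_E$ and $n_A/n_E=(5+x)/\kappa$. It remains to prove that $E$ is a semistable bundle.

A stable quotient bundle of $E$ of slope $\le\alpha$ would receive a non-zero map from $A$, and so would be one of the $F^i$. Hence $\mu_{\min}(E)>\alpha$. Suppose that the part $E_1$ of $E$ of slope $>\alpha+x$ is non-zero. Then $\delta(E_1)>xn_{E_1}$. Put
\[
A_1=\bigoplus_i\ker\bigl(W_i\ra\Hom(F^i,E/E_1)\bigr)\otimes F^i.
\]
This bundle maps into $E_1$. Applying \eqref{eqstar} to the HN factors of $E/E_1$ and subtracting from \eqref{eqA}, we get $\kappa n_{A_1}\ge5n_{E_1}+\delta(E_1)$. Therefore
\begin{equation}\label{eqA1}
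n_{A_1}-n_{E_1}>\theta\delta(E_1).
\end{equation}

In Case 1, let $N_1$ be the image of $E_1$ in $N$. Since $A_1\subset E_1\cap A$ and $\delta(E_1\cap A)\le0$, we obtain from \eqref{eqA1}
\[
n_{N_1}\le n_{E_1}-n_{A_1}<-\theta\delta(E_1)\le-\theta\delta(N_1).
\]
In Case 2, let $N_1\subset N$ be the kernel of $A_1\ra E_1$. The cokernel is a quotient of $E_1$, so it has $\delta\ge0$. Hence $\delta(N_1)\ge-\delta(E_1)$, and
\[
n_{N_1}\ge n_{A_1}-n_{E_1}>\theta\delta(E_1)\ge-\theta\delta(N_1).
\]
In either case, this contradicts the semistability of $N$.

Finally, let $m=1$. The space $W=\Hom(F\otimes K_C^*,F)$ has dimension $5r^2+1$. Let $F'$ be the cokernel of $F\otimes K_C^*\ra W^*\otimes F$. Then $\Hom(F',F)=0$, so $\mu_{\min}(F')>\alpha$. If $Q$ is semistable with $\alpha<\mu(Q)<\mu_{\min}(F')$, then $W\otimes\Hom(F,Q)$ injects into $\Hom(F\otimes K_C^*,Q)$. By Riemann-Roch, this gives \eqref{eqstar}.
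\end{proof}

\begin{prop}\label{psmall}
The bound of Corollary \ref{csmall} is attained for every rational $\mu\in(\mu_j,\mu_{j+1})$.
\end{prop}

\begin{proof}
Put $c=10-\mu_j$ and $s=20/(20+c^2)$. Let $\cC$ be the class of semistable bundles $E$ with slope in this interval which attain the bound. By \eqref{eqserre}, the condition can be written in either of the forms
\[
h^0(E)=s(5+\mu(E)-\mu_j)n_E,\qquad h^1(E)=(1-s)(5+\mu_{j+1}-\mu(E))n_E.
\]
Apply Proposition \ref{puniv} to $F=D_j$ and to $F=K_C\otimes D_{j+1}^*$. By Proposition \ref{pD}, $\lambda(F)/\kappa=n_F/h^1(F)$, which equals $s$ and $1-s$ respectively. Taking Serre duals in the second case, we find members of $\cC$ with slopes arbitrarily close to either end of the interval.

Let $E_1,E_2\in\cC$ with $z=\mu(E_1)-\mu(E_2)>0$. Put $u=\mu_{j+1}-\mu_j$ and $b=10+u=c+20/c$. Then $s(1-s)=20/b^2$ and $5z<bu$. The inequality of the arithmetic and geometric means gives
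\[
\frac{h^0(E_1)h^1(E_2)}{n_{E_1}n_{E_2}}\le\frac{20}{b^2}\Bigl(\frac{b+z}2\Bigr)^2<5+z=\frac{\dim\Ext^1(E_1,E_2)}{n_{E_1}n_{E_2}}.
\]
So the map $\Ext^1(E_1,E_2)\ra\Hom(H^0(E_1),H^1(E_2))$ has non-zero kernel. This gives a non-split extension $G$ with $h^0(G)=h^0(E_1)+h^0(E_2)$. The bound of Corollary \ref{csmall} is linear in rank and degree and holds for each HN factor of $G$. So all these factors lie in $\cC$, and Lemma \ref{lfill} applies.
\end{proof}

We return to the notation of subsection \ref{subnb}. The next statement belongs to the existence theory for sheaves on del Pezzo surfaces (compare \cite{dlp,lz}). We give a direct proof.

\begin{prop}\label{psurf}
Suppose that $H$ is ample and that $x$ is rational, $0<x<w_\alpha$. Then there is a semistable bundle on $S$ with point $q$.
\end{prop}

\begin{proof}
Put $\alpha'=10-\alpha$ and $F'=F_{\alpha'}=\bigoplus_iF^i$, and choose a neighbour $\beta<\alpha'$. Then $\beta<\alpha'-x$ by Lemma \ref{lpart}. Let $\cC$ be the class of semistable sheaves $U$ with
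\[
\beta\le\mu(U)\le\alpha',\qquad\Hom(F',U)=0,\qquad\chi(F',U)=0.
\]
It contains $F_\beta$. It also contains a sheaf of slope $\alpha'$, namely the kernel of $\bigoplus_i\Hom(F^i,\CC_s)\otimes F^i\ra\CC_s$ for any $s\in S$.

Let $G$ be an extension of two members of $\cC$. Each HN factor $G_i$ has $\Hom(F',G_i)=0$, because the first is a subsheaf of $G$ and the others have slope $<\alpha'$. Also $\Ext^2(F',G_i)=0$. So the numbers $\chi(F',G_i)$ are $\le0$ and have sum $0$. Hence all $G_i$ lie in $\cC$.

Let $U_1,U_2\in\cC$ have slopes $\alpha'-y_1$ and $\alpha'-y_2$, where $y_1<x<y_2$. By \eqref{eqeuler},
\[
\langle p(U_1),p(U_2)\rangle=\tfrac1{20}y_1(10-y_2)-\tfrac1\rho<0,
\]
because $y_1(10-y_1)<w_\alpha(10-w_\alpha)=20/\rho$. The sheaf $\bigoplus_{\sigma\in\operatorname{Aut}S}\sigma^*U_2$ is balanced. So $\chi(U_1,\sigma^*U_2)<0$ for some $\sigma$, and $\Ext^1(U_1,\sigma^*U_2)\ne0$.

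Moreover, $\cC$ is invariant under $\operatorname{Aut}S$. Indeed, $\chi(F',\sigma^*F^i)>0$ and $\Ext^2(F',\sigma^*F^i)=0$, so each $\sigma^*F^i$ is a summand of $F'$, and $\sigma^*F'\simeq F'$.

Lemma \ref{lfill} now gives $U\in\cC$ of slope $\alpha'-x$. It is locally free, by Lemma \ref{ldlp}(i) applied to $U^{**}$. The bundle $U^*(H)$ has slope $\alpha+x$ and satisfies $\chi(U^*(H),F'^*(H))=0$. Since $F'^*(H)$ has point $p_\alpha$, the point of $U^*(H)$ is $q$.
\end{proof}

\begin{prop}\label{pexist}
Let $\alpha\in(0,10)$ be an exceptional slope and $x$ a rational number with $0<x<w_\alpha$. Then $C$ carries a semistable bundle of slope $\alpha$ with $\lambda\ge\lambda_\alpha$, and one of slope $\alpha+x$ with $\lambda\ge\varphi_\alpha(x)$.
\end{prop}

\begin{proof}
Suppose first that $C$ lies on a surface $S$ with $H$ ample. The first bundle is given by Proposition \ref{pres}.

If $g_\alpha(x)\ge f_\alpha(x)$, there is an admissible line through $q$ by Lemma \ref{lline}. By Lemmas \ref{ldom} and \ref{lres}, the bundle of Proposition \ref{psurf} restricts to a semistable bundle with $\lambda\ge g_\alpha(x)$.

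If $f_\alpha(x)>g_\alpha(x)$, then $x<2/\rho$ by Lemma \ref{lline}. By Propositions \ref{pres} and \ref{ptwist}, we can apply Proposition \ref{puniv} to $F_\alpha|_C$. This gives a semistable bundle with $\lambda\ge f_\alpha(x)$.

For fixed $(n,d,k)$, the curves with $\widetilde B(n,d,k)\ne\emptyset$ form a closed subset of the moduli space $\mathcal M_6$, by semicontinuity and the projectivity of relative moduli spaces of semistable bundles. For the required ratios $\frac dn$ and $\frac kn$, we have shown that these countably many closed sets cover a dense open subset. So one of them is the whole of $\mathcal M_6$.
\end{proof}

We can now collect our results. Let $\Phi$ be the function defined by (i)--(iv) in the Introduction.

\begin{theorem}\label{main}
Let $C$ be a curve of genus $6$ with $\Cliff(C)=2$ and $\mu$ a rational number, $0\le\mu\le5$. Every semistable bundle $E$ of slope $\mu$ satisfies $h^0(E)\le\Phi(\mu)n_E$, and equality holds for some stable bundle of slope $\mu$.
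\end{theorem}

\begin{proof}
If a semistable bundle attains the bound, so does each of its Jordan-H\"older factors. So it is enough to consider semistable bundles.

Case (i) follows from Propositions \ref{ppsi} and \ref{pD}, case (ii) from Corollary \ref{csmall} and Proposition \ref{psmall}, and case (iii) from Propositions \ref{ppsi} and \ref{pknown}. In case (iv), we have $0<\alpha<10$ because $w_0=w_{10}=5-\sqrt5$. For $\mu\ge\alpha$, use Propositions \ref{pupper} and \ref{pexist}. For $\mu<\alpha$, apply these to the exceptional slope $10-\alpha$ and use \eqref{eqserre}.
\end{proof}

\section{Extremal bundles}\label{secext}

We first determine where the bound $k\le\frac12d$ is attained.

\begin{cor}\label{caxis}
Suppose that $C$ is not bielliptic and $5-\sqrt5<\mu\le5$. There is a semistable bundle $E$ of slope $\mu$ with $h^0(E)=\frac12d_E$ if and only if $\mu=5$ or $\mu$ is one of the neighbours $4,\frac{10}3,3,\frac{20}7,\frac{14}5,\dots$ of $0$.
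\end{cor}

\begin{proof}
For $0<\alpha<10$, the function $\varphi_\alpha$ is convex and $\varphi_\alpha(0)<\frac12\alpha$. By Lemmas \ref{lline} and \ref{lpart},
\[
\varphi_\alpha(w_\alpha)=g_\alpha(w_\alpha)=P(\alpha+w_\alpha)\le\tfrac12(\alpha+w_\alpha).
\]
Together with \eqref{eqserre}, this shows that $\Phi(\mu)<\frac12\mu$ unless $\mu$ is exceptional.

The listed slopes have $\lambda_\alpha=\frac12\alpha$, by \eqref{eqnb} for the neighbours of $0$ and by inspection for $5$. They decrease to $5-\sqrt5$, and consecutive ones $\alpha<\beta$ are neighbours. The line $\langle\cdot,p_\alpha\rangle=0$ passes through $p_\beta$ and has gradient $>\frac12$. So $\lambda_\gamma<\frac12\gamma$ for all exceptional $\gamma\in(\alpha,\beta)$, by Lemma \ref{ldlp}(i).
\end{proof}

At an exceptional slope, the extremal stable bundles on a general curve are finite in number and are separated from all others by a gap.

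\begin{cor}\label{cgap}
Suppose that $C$ lies on a surface $S$ with $H$ ample, and let $\alpha\in(0,10)$ be an exceptional slope. A stable bundle $E$ of slope $\alpha$ is either one of the $m$ summands of $F_\alpha|_C$ or satisfies
\[
\lambda(E)\le\frac{5\rho_\alpha}{5\rho_\alpha+1}\lambda_\alpha.
\]
\end{cor}

\begin{proof}
This follows from Propositions \ref{pres} and \ref{pupper}(i), since $f_\alpha(0)>g_\alpha(0)$.
\end{proof}

\begin{cor}\label{cfixed}
On a general curve of genus $6$, the locus $B(14,50,24)$ has exactly one point, while $\widetilde B(7,25,12)=\emptyset$.
\end{cor}

\begin{proof}
The slope inserted between $\frac{10}3$ and $4$ is $\alpha=\frac{25}7$, with $\rho_\alpha=196$ and $\lambda_\alpha=\frac{12}7$. So $m=1$ and $r=14$. Now apply Corollary \ref{cgap}.
\end{proof}

\section{The BN-map}\label{secBN}

By Theorem \ref{main}, the BN-map over $0\le\mu\le5$ consists of all rational points with $0<\lambda\le\Phi(\mu)$. For $\mu<5-\sqrt5$, its upper boundary is made up of the points given by the bundles $D_j$ and a sequence of open segments. The first two segments beyond $\mu=2$ are
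\[
\Phi(\mu)=\tfrac5{21}(\mu+3)\quad(2<\mu<\tfrac52),\qquad\Phi(\mu)=\tfrac8{61}(2\mu+5)\quad(\tfrac52<\mu<\tfrac83).
\]
The first of these contains the point $(\frac94,\frac54)$. Together with Proposition \ref{ppsi} and Corollary \ref{caxis}, this justifies the comparison with \cite{ln} made in the Introduction.

For $\mu>5-\sqrt5$ and $C$ not bielliptic, each exceptional slope gives an isolated peak. Some of these are listed below, with the number $m$ of extremal stable bundles on a general curve and their invariants.
\[
\begin{array}{c|cccccc}
\alpha&3&\frac{10}3&\frac{25}7&4&\frac{40}9&5\\[2pt]\hline
\rho_\alpha&20&9&196&5&81&4\\
m&5&1&1&5&1&1\\
(n,d,k)&(2,6,3)&(3,10,5)&(14,50,24)&(1,4,2)&(9,40,19)&(2,10,5)
\end{array}
\]
On each side of a peak, the boundary consists of two segments. On a general curve, the nearer one is realised by the bundles of Proposition \ref{puniv} or their Serre duals, and the further one by restrictions of bundles on $S$. For example,
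\[
\Phi(\mu)=\begin{cases}\max\{\frac5{13}(\mu+1),\ \frac7{10}\mu-1\}&\text{if }4<\mu<9-\sqrt{21},\\[3pt]
\max\{\frac1{21}(11\mu-5),\ \frac14\mu+1\}&\text{if }2\sqrt5<\mu<5.\end{cases}
\]
The short interval between $9-\sqrt{21}$ and $2\sqrt5$ contains infinitely many further peaks, beginning with the one at $\frac{40}9$, and the same pattern recurs between any two of them.

\begin{thebibliography}{99}
\bibitem{ak} M. Artebani and S. Kond\=o, \emph{The moduli of curves of genus six and K3 surfaces}, Trans. Amer. Math. Soc. 363 (2011), 1445--1462.
\bibitem{b} E. Ballico, \emph{Brill-Noether theory for vector bundles on projective curves}, Math. Proc. Cambridge Philos. Soc. 124 (1998), 483--499.
\bibitem{bgn} L. Brambila-Paz, I. Grzegorczyk and P. E. Newstead, \emph{Geography of Brill-Noether loci for small slopes}, J. Algebraic Geom. 6 (1997), 645--669.
\bibitem{bu} D. C. Butler, \emph{Normal generation of vector bundles over a curve}, J. Differential Geom. 39 (1994), 1--34.
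\bibitem{dlp} J.-M. Dr\'ezet and J. Le Potier, \emph{Fibr\'es stables et fibr\'es exceptionnels sur $\mathbb P_2$}, Ann. Sci. \'Ecole Norm. Sup. 18 (1985), 193--243.
\bibitem{fe} S. Feyzbakhsh, \emph{An effective restriction theorem via wall-crossing and Mercat's conjecture}, arXiv:1608.07825.
\bibitem{fklr} S. Feyzbakhsh, N. Koseki, Z. Liu and N. Rekuski, \emph{Stability conditions on Calabi-Yau threefolds via Brill-Noether theory of curves}, arXiv:2509.24990.
\bibitem{fl} S. Feyzbakhsh and C. Li, \emph{Higher rank Clifford indices of curves on a K3 surface}, Selecta Math. 27 (2021).
\bibitem{fno} S. Feyzbakhsh, A. Novik and A. Ortega, \emph{Butler's conjecture for K3 curves}, arXiv:2611.08333.
\bibitem{gkp} D. Greb, S. Kebekus and T. Peternell, \emph{Movable curves and semistable sheaves}, Int. Math. Res. Not. (2016), 536--570.
\bibitem{hl} D. Huybrechts and M. Lehn, \emph{The geometry of moduli spaces of sheaves}, second edition, Cambridge University Press, 2010.
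\bibitem{kn} B. V. Karpov and D. Yu. Nogin, \emph{Three-block exceptional collections over del Pezzo surfaces}, Izv. Math. 62 (1998), 429--463.
\bibitem{ln} H. Lange and P. E. Newstead, \emph{Higher rank BN-theory for curves of genus 6}, arXiv:1703.09024.
\bibitem{la} S. G. Langton, \emph{Valuative criteria for families of vector bundles on algebraic varieties}, Ann. of Math. 101 (1975), 88--110.
\bibitem{lz} D. Levine and S. Zhang, \emph{Brill-Noether and existence of semistable sheaves on del Pezzo surfaces}, arXiv:1910.14060.
\bibitem{li} C. Li, \emph{On stability conditions for the quintic threefold}, Invent. Math. 218 (2019), 301--340.
\bibitem{m1} V. Mercat, \emph{Le probl\`eme de Brill-Noether pour des fibr\'es stables de petite pente}, J. Reine Angew. Math. 506 (1999), 1--41.
\bibitem{m2} V. Mercat, \emph{Fibr\'es stables de pente 2}, Bull. London Math. Soc. 33 (2001), 535--542.
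\bibitem{m3} V. Mercat, \emph{Clifford's theorem and higher rank vector bundles}, Internat. J. Math. 13 (2002), 785--796.
\bibitem{pp} G. Pareschi and B. P. Purnaprajna, \emph{Canonical ring of a curve is Koszul: a simple proof}, Illinois J. Math. 41 (1997), 266--271.
\bibitem{ve} A. P. Veselov, \emph{Markov fractions and the slopes of the exceptional bundles on $\mathbb P^2$}, arXiv:2501.06779.
\bibitem{vi} N. Vilches, \emph{Weak stability conditions on coherent systems of genus four curves}, arXiv:2602.12076.
\end{thebibliography}

\end{document}
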